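\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[A short proof of the topological criterion]{Reducibility and dual spectral type for quasiperiodic Jacobi operators: a short proof of the topological criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Han and Jitomirskaya that the winding number of the off-diagonal coefficient decides whether the Aubry dual of a reducible quasiperiodic Jacobi operator has pure point or absolutely continuous spectrum. Both cases come from one Parseval computation, which shows that the dual operator inherits the spectral type of a scalar weighted rotation. As a by-product, the absolutely continuous case needs no arithmetic condition on the frequency.
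\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha\in\R\setminus\Q$, $\T=\R/\Z$ and $e(t)=e^{2\pi i t}$. Our subject is the family of Jacobi operators on $\ell^2(\Z)$
\begin{equation}
(H_c(\theta)u)_n=c(\theta+n\alpha)u_{n+1}+\overline{c(\theta+(n-1)\alpha)}\,u_{n-1}+v(\theta+n\alpha)u_n .
\end{equation}
Here $c(\theta)=\sum_k\hat c_k\,e(k(\theta+\frac\alpha2))$ and $v(\theta)=\sum_k\hat v_k\,e(k\theta)$ are continuous on $\T$, $v$ is real, and $c$ has no zeros. The Aubry dual family is\footnote{In \cite{hj}, $c$ and $v$ are analytic and the $\hat c_k$ are real. The arXiv version prints $x$ for the argument $x+m\alpha$, but the covariance relation used in its proofs shows that \eqref{dual} is meant.}
\begin{equation}\label{dual}
\begin{gathered}
(\tilde H_c(x)u)_m=\sum_k d_k(x+m\alpha)u_{m-k},\\
d_k(x)=\overline{\hat c_k}\,e(x-\tfrac{k\alpha}2)+\hat v_{-k}+\hat c_{-k}\,e(-x+\tfrac{k\alpha}2).
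\end{gathered}
\end{equation}

For $c\equiv1$, a conjugation of the transfer matrix cocycle to a constant rotation produces eigenvectors of the dual operator, and the question is whether they are complete. Avila, You and Zhou \cite{ayz} proved completeness for the almost Mathieu operator using quantitative reducibility. Jitomirskaya and Kachkovskiy \cite{jk} found a soft argument that needs only an $L^2$ conjugation.

For complex $c$ the dual eigenvectors need not exist. This is visible in the gauge transformations of \cite{mz} and in the self-dual region of the extended Harper's model \cite{ajm}. Han and Jitomirskaya \cite{hj} showed that the obstruction is the winding number $w(c)$, and used this to locate the arithmetic transition of that model.

As in \cite{hj}, we call $H_c$ \emph{reducible} if its normalized cocycle is $L^2$-degree $0$ reducible for a.e.\ energy with respect to the density of states measure; see \eqref{red}. The exponent $\beta(\alpha)$ is defined in \eqref{beta}.

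\begin{thm}[Han--Jitomirskaya]\label{main}
Let $c$ be holomorphic and without zeros in the strip $|\im\theta|<\frac h{2\pi}$, let $\beta(\alpha)<h$, and let $H_c$ be reducible. Then, for a.e.\ $x\in\T$,
\begin{itemize}
\item $\tilde H_c(x)$ has pure point spectrum if $w(c)=0$;
\item $\tilde H_c(x)$ has purely absolutely continuous spectrum if $w(c)\ne0$.
\end{itemize}
\end{thm}

The proof in \cite{hj}, the only one we know, reduces the first case to the argument of \cite{jk} and then deduces the second case from the first. That deduction conjugates direct integrals by a product of three unitary transformations, builds a covariant measurable enumeration of eigenfunctions as in \cite{gjls}, and constructs a complete family of vectors with phase-independent spectral measures. It also needs the absolute continuity of the density of states, which is obtained from \cite{afk} and subordinacy theory.

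We replace these steps by a formula, \eqref{formula} below, that covers both cases. It expresses the spectral measures of $\tilde H_c(x)$ through those of the unitary operator
\begin{equation}\label{W}
(Wf)(\theta)=\frac{c(\theta)}{|c(\theta)|}\,f(\theta+\alpha),\qquad f\in L^2(\T).
\end{equation}
Under the hypotheses of Theorem \ref{main}, there is an orthonormal basis which $W$ shifts by $w(c)$ steps, up to phases. So $W$ is diagonal if $w(c)=0$ and has Lebesgue spectrum otherwise, and this is the dichotomy. Absolute continuity of the density of states is read off from the eigenvalue equation. Apart from textbook material, we quote only the classical relation \eqref{Nrho} between the rotation number and the density of states.

Analyticity, arithmetic and topology enter only through $W$, so the same proof gives more.

\begin{thm}\label{general}
Let $c,v$ be continuous as above and let $H_c$ be reducible. If the spectrum of $W$ is pure point, purely absolutely continuous, or purely singular continuous, then the same is true of $\tilde H_c(x)$ for a.e.\ $x$.
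\end{thm}

\begin{cor}\label{cor}
Let $\alpha$ be any irrational number. If $c\in C^2(\T)$, $w(c)\neq0$ and $H_c$ is reducible, then $\tilde H_c(x)$ has purely absolutely continuous spectrum for a.e.\ $x$.
\end{cor}

Theorem \ref{main} is proved in Section \ref{mainsection}. The two extensions, which it does not use, are proved in Section \ref{ext}.

Several ingredients are borrowed. Our computation \eqref{parseval} extends the completeness argument of \cite{jk}, which is its case $n=0$, $F=g=1$. The expansion \eqref{expand} is an algebraic form of the gauge invariance in \cite{mz}. The cohomological equation of Lemma \ref{basis} is also used in \cite{hj}, and the spectral theory of $W$ goes back to Anzai \cite{anzai}; for Corollary \ref{cor} we use the argument of Iwanik, Lema\'nczyk and Rudolph \cite{ilr}. Identity \eqref{FH} is the Feynman--Hellmann formula. For $c\equiv 1$, the Wronskian computation of Lemma \ref{bloch} appears in Kachkovskiy \cite{k}, where it is related to the derivative of the density of states through Kotani theory. We have not seen formula \eqref{formula} elsewhere.

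\section{Preliminaries}

We write $a=|c|$, $e_m(\theta)=e(m\theta)$ and $(Uf)(\theta)=f(\theta+\alpha)$. Bounded functions on $\T$ are identified with multiplication operators on $L^2(\T)$. Inner products are linear in the second argument.

\subsection{Rational approximation and winding number}
If $q_j$ are the denominators of the continued fraction approximants of $\alpha$, then
\begin{equation}\label{beta}
\beta(\alpha)=\limsup_{j\to\infty}\frac{\ln q_{j+1}}{q_j}.
\end{equation}
For $q_j\le|n|<q_{j+1}$ one has $\operatorname{dist}(n\alpha,\Z)\ge 1/(2q_{j+1})$. Hence, for each $b>\beta(\alpha)$,
\begin{equation}\label{small}
|1-e(n\alpha)|^{-1}\le C_b\,e^{b|n|},\qquad n\neq0 .
\end{equation}
The winding number $w(c)$ is the integer $k$ for which $c/e_k$ has a continuous logarithm on $\T$.

\subsection{Reducibility and rotation number}
Let $dN$ be the density of states measure, that is, the average over $\theta$ of the spectral measure of $H_c(\theta)$ at $\delta_0$. Let $N$ be its distribution function. The measure is the same for $c$ and for $a$, since $H_c(\theta)$ and $H_a(\theta)$ are conjugate by a diagonal unitary. The normalized cocycle is given by
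\[
\tilde A_E(\theta)=\frac1{\sqrt{a(\theta)a(\theta-\alpha)}}
\begin{pmatrix}E-v(\theta)&-a(\theta-\alpha)\\ a(\theta)&0\end{pmatrix}.
\]
Its fibered rotation number $\rho:\R\to[0,\frac12]$ is continuous and non-increasing, and by oscillation theory (see \cite{ds,dfz} and \cite[Section 2]{hj})
\begin{equation}\label{Nrho}
N(E)=1-2\rho(E).
\end{equation}
Reducibility of $H_c$ means that for $dN$-a.e.\ $E$ there is $B\in L^2(\T,SL(2,\R))$ with
\begin{equation}\label{red}
B(\theta+\alpha)^{-1}\tilde A_E(\theta)B(\theta)=
\begin{pmatrix}\cos2\pi\rho(E)&-\sin2\pi\rho(E)\\ \sin2\pi\rho(E)&\cos2\pi\rho(E)\end{pmatrix}
\quad\text{for a.e. }\theta .
\end{equation}

For $0<y<\frac12$ put $\cE(y)=\min\{E:\rho(E)=y\}$. This function is bounded and strictly decreasing. Define it at $0$ and $\frac12$ by one-sided limits and extend it evenly to $\T$. Then $\cE(y)=\cE(y')$ only if $y'=\pm y$, and \eqref{Nrho} says that
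\begin{equation}\label{push}
dN\text{ is the image of Lebesgue measure on $\T$ under }\cE .
\end{equation}

\subsection{The dual operator on $L^2(\T)$}\label{dualsec}
Define bounded self-adjoint operators
\[
L_x=e(-x)\,aW+e(x)\,W^*a+v,\qquad K_x=e(-x)\,aU+e(x)\,U^*a+v .
\]
Since $aW=cU$, we have $\langle e_{-m},L_xe_{k-m}\rangle=d_k(x+m\alpha)$. So $\tilde H_c(x)$ is the matrix of $L_x$ in the basis $\{e_{-m}\}$, and $K_x$ corresponds in the same way to $\tilde H_a(x)$. For $f\in L^2(\T)$,
\begin{equation}\label{cov}
L_x(e_mf)=e_m\,L_{x-m\alpha}f,\qquad K_x(e_mf)=e_m\,K_{x-m\alpha}f .
\end{equation}
Let $\mu_x$ be the spectral measure of $L_x$ at the constant function $1$. By \eqref{cov}, the spectral measure at $e_m$ is $\mu_{x-m\alpha}$. Therefore, if $\mu_x$ is pure point (absolutely continuous, singular continuous) for a.e.\ $x$, then so is the whole spectrum of $\tilde H_c(x)$ for a.e.\ $x$.

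\section{Proof of Theorem \ref{main}}\label{mainsection}

Both parts rest on Lemma \ref{key}. We assume throughout that $H_c$ is reducible. The other hypotheses of Theorem \ref{main} are used only in Lemma \ref{basis}.

\subsection{Bloch waves}
Write $K'_y=\frac{d}{dy}K_y$.

\begin{lemma}\label{bloch}
For a.e.\ $y\in\T$ there is $\psi_y\in L^2(\T)$ such that
\[
K_y\psi_y=\cE(y)\psi_y,\qquad |\langle\psi_y,K'_y\psi_y\rangle|=4\pi .
\]
\end{lemma}

\begin{proof}
Complex conjugation exchanges $K_y$ and $K_{-y}$, so we may take $0<y<\frac12$. By \eqref{push}, for a.e.\ such $y$ equation \eqref{red} holds at $E=\cE(y)$, where $\rho(E)=y$. The vector $b=B\binom1i$ satisfies
\[
\tilde A_Eb=e(-y)\,Ub,\qquad \im(b_1\bar b_2)=-\det B=-1 .
\]
In terms of the $L^2$ functions $(\psi,\chi)=(b_1,b_2)/\sqrt{a(\cdot-\alpha)}$, the two rows of the first equation are
\[
(E-v)\psi-a(\cdot-\alpha)\chi=e(-y)\,aU\psi,\qquad \psi=e(-y)\,U\chi .
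\]
Eliminating $\chi$ gives $K_y\psi=E\psi$. Also,
\[
\langle\psi,K'_y\psi\rangle=4\pi\im\langle\psi,e(-y)aU\psi\rangle
=4\pi\im\int_\T a\,U(\psi\bar\chi)=4\pi\im\int_\T b_1\bar b_2=-4\pi .\qedhere
\]
\end{proof}

\subsection{Spectral measures of the dual operator}
The spectral measure of $W$ at $f$ is the measure on $\T$ whose integral against $e(nt)$ is $\langle f,W^nf\rangle$ for every $n\in\Z$.

\begin{lemma}\label{key}
Let $\sigma$ be a probability measure on $\T$ with respect to which all spectral measures of $W$ are absolutely continuous. Let $\nu_x$ be the image of $\sigma$ under $t\mapsto\cE(x-t)$. Then $\mu_x\ll\nu_x$ for a.e.\ $x$.
\end{lemma}

\begin{proof}
\emph{Step 1: a Parseval computation for $K_x$.} The projection $P_y$ onto $\ker(K_y-\cE(y))$ is the strong limit of $(1+j(K_y-\cE(y))^2)^{-1}$ as $j\to\infty$, so it is Borel in $y$. By Lemma \ref{bloch} it is nonzero for a.e.\ $y$. Normalizing the first nonzero vector among $P_ye_0,P_ye_1,P_ye_{-1},\dots$ gives a unit eigenvector $\phi_y$ that is Borel in $y$.

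By \eqref{cov}, for a.e.\ $x$ the vectors $e_m\phi_{x-m\alpha}$, $m\in\Z$, are eigenvectors of $K_x$ with eigenvalues $\cE(x-m\alpha)$. If $2x\notin\Z\alpha+\Z$, these eigenvalues are distinct, so the vectors are orthonormal. Let $Q_x$ be the projection onto their closed span.

Take a polynomial $F$, a function $g\in L^\infty(\T)$ and $n\in\Z$. Expand $Q_x1$ in these eigenvectors and substitute $x=y+m\alpha$ in the $m$-th term:
\begin{equation}\label{parseval}
\begin{split}
\int_\T e(nx)\langle\bar g,&F(K_x)Q_x1\rangle\,dx\\
&=\int_\T e(ny)F(\cE(y))\sum_m e(nm\alpha)\langle\bar g,e_m\phi_y\rangle\langle e_m\phi_y,1\rangle\,dy\\
&=\int_\T e(ny)F(\cE(y))\sum_m \langle\bar g\bar\phi_y,e_m\rangle\langle e_m,U^n\bar\phi_y\rangle\,dy\\
&=\int_\T e(ny)F(\cE(y))\,\langle\bar\phi_y,gU^n\bar\phi_y\rangle\,dy .
\end{split}
\end{equation}
Sum and integral may be exchanged because, by Cauchy--Schwarz, the absolute values of the terms of the sum add up to at most $\|g\|_\infty$. For $n=0$ and $F=g=1$, \eqref{parseval} reads $\int\|Q_x1\|^2dx=1$. Thus $Q_x1=1$ for a.e.\ $x$, and $Q_x$ can be dropped from \eqref{parseval}.

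\smallskip
\emph{Step 2: from $K_x$ to $L_x$.} Let $V$ be either $e(-x)U$ or $e(-x)W$. In both cases $V$ is unitary and $Vf=f(\cdot+\alpha)V$ for every multiplication operator $f$. Multiply out $F(aV+V^{-1}a+v)$ and use this rule to move all powers of $V$ to the right. We obtain finite sums
\begin{equation}\label{expand}
F(K_x)=\sum_n e(-nx)f_nU^n,\qquad F(L_x)=\sum_n e(-nx)f_nW^n
\end{equation}
with the \emph{same} continuous functions $f_n$, which do not depend on $x$. Fix $n$ and choose $g=W^n1$, so that $W^n=gU^n$. Then
\[
\int_\T e(nx)\langle1,F(L_x)1\rangle\,dx=\int_\T f_n\,g\,d\theta=\int_\T e(nx)\langle\bar g,F(K_x)1\rangle\,dx .
\]
By \eqref{parseval}, this equals $\int e(ny)F(\cE(y))\langle\bar\phi_y,W^n\bar\phi_y\rangle\,dy$. If $\sigma_y$ denotes the spectral measure of $W$ at $\bar\phi_y$, we have shown that
\begin{equation}\label{formula}
\boxed{\ \int_\T\int_\R\Phi(x,E)\,d\mu_x(E)\,dx=\int_\T\int_\T\Phi(y+t,\cE(y))\,d\sigma_y(t)\,dy\ }
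\end{equation}
for $\Phi(x,E)=e(nx)F(E)$. Each side is the integral of $\Phi$ against a compactly supported probability measure on $\T\times\R$. By the Stone--Weierstrass theorem the two measures coincide, so \eqref{formula} holds for all bounded Borel $\Phi$.

\smallskip
\emph{Step 3: fixing $x$.} If $\sigma_y$ is replaced by $\sigma$, the substitution $x=y+t$ turns the right side of \eqref{formula} into $\iint\Phi\,d\nu_x\,dx$. Since $\sigma_y\ll\sigma$, it follows that $d\mu_x\,dx\ll d\nu_x\,dx$. Let $p(x,E)$ be the density. For each interval $I$ with rational endpoints, $\mu_x(I)=\int_Ip(x,E)\,d\nu_x(E)$ for a.e.\ $x$. There are countably many such intervals, so $\mu_x=p(x,\cdot)\,\nu_x$ for a.e.\ $x$.
\end{proof}

\subsection{Proof of the first part of Theorem \ref{main}}

\begin{lemma}\label{basis}
Under the hypotheses of Theorem \ref{main}, $L^2(\T)$ has an orthonormal basis $\{\eta_m\}_{m\in\Z}$ such that $W\eta_m$ is a scalar multiple of $\eta_{m+w(c)}$.
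\end{lemma}

\begin{proof}
Let $k=w(c)$. The function $c/e_k$ has a $1$-periodic holomorphic logarithm in the strip. Let $\varphi$ be its imaginary part on $\T$. Then $c/|c|=e_ke^{i\varphi}$, and $\hat\varphi(n)=O(e^{-h'|n|})$ for every $h'<h$. By \eqref{small} and $\beta(\alpha)<h$, the series
\[
u=\sum_{n\ne0}\frac{\hat\varphi(n)}{1-e(n\alpha)}\,e_n
\]
converges uniformly. Its sum is real and satisfies $\varphi+Uu=\hat\varphi(0)+u$. Hence $\eta_m=e^{iu}e_m$ satisfies $W\eta_m=e^{i\hat\varphi(0)}e(m\alpha)\,\eta_{m+k}$.
\end{proof}

If $w(c)=0$, the $\eta_m$ are eigenvectors of $W$, so in Lemma \ref{key} we can take $\sigma$ carried by a countable set. Then $\nu_x$ is carried by a countable set, and so is $\mu_x$ for a.e.\ $x$. By Section \ref{dualsec}, $\tilde H_c(x)$ has pure point spectrum for a.e.\ $x$. \qed

\subsection{Proof of the second part of Theorem \ref{main}}

\begin{lemma}\label{ids}
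The measure $dN$ is absolutely continuous.
\end{lemma}

\begin{proof}
Let $Y\subset(0,\frac12)$ be a set of full measure on which Lemma \ref{bloch} applies, and choose $\psi_y$ for $y\in Y$ in any way. For distinct $y,y'\in Y$, self-adjointness gives
\begin{equation}\label{FH}
\frac{\cE(y')-\cE(y)}{y'-y}\,\langle\psi_{y'},\psi_y\rangle
=\Big\langle\psi_{y'},\frac{K_{y'}-K_y}{y'-y}\,\psi_y\Big\rangle .
\end{equation}
Fix $z\in Y$. The family $K_y$ is $C^1$ in norm and $|\langle\psi_z,K'_z\psi_z\rangle|=4\pi$. So if $(y,\psi_y)$ and $(y',\psi_{y'})$ lie in a small enough neighborhood of $(z,\psi_z)$ in $\R\times L^2(\T)$, the right side of \eqref{FH} has modulus at least $1$, and
\[
|y'-y|\le 2\|\psi_z\|^2\,|\cE(y')-\cE(y)| .
\]
Since $\R\times L^2(\T)$ is separable, countably many of these neighborhoods cover $\{(y,\psi_y):y\in Y\}$. Thus $Y$ is a countable union of sets $Y_j$ such that $\rho$, which inverts $\cE$, is Lipschitz on each $\cE(Y_j)$.

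If $Z\subset\R$ is a Borel set of Lebesgue measure zero, it follows that
\[
\{y\in Y:\cE(y)\in Z\}=\bigcup_j\rho\big(Z\cap\cE(Y_j)\big)
\]
has Lebesgue measure zero. By \eqref{push} and the evenness of $\cE$, $dN(Z)=0$.
\end{proof}

If $w(c)\ne0$, Lemma \ref{basis} gives $\langle\eta_m,W^n\eta_m\rangle=0$ for all $n\ne0$. So the spectral measure of $W$ at every basis vector is Lebesgue measure, which we can therefore take as $\sigma$ in Lemma \ref{key}. By \eqref{push}, $\nu_x=dN$ for every $x$. By Lemmas \ref{key} and \ref{ids}, $\mu_x$ is absolutely continuous for a.e.\ $x$, and Section \ref{dualsec} completes the proof. \qed

\section{Non-analytic coefficients. Proof of Theorem \ref{general} and Corollary \ref{cor}}\label{ext}

\subsection{Proof of Theorem \ref{general}}
The pure point and absolutely continuous cases were proved above, since only the spectral type of $W$ was used.

Suppose $W$ has purely singular continuous spectrum. In Lemma \ref{key} we can take $\sigma$ without atoms and carried by a Lebesgue null set $S$. As $\cE$ is at most two-to-one, $\nu_x$ has no atoms.

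Being piecewise monotone, $\cE$ has a finite derivative on a Borel set $D$ of full measure, and it maps null subsets of $D$ to null sets. By Fubini's theorem, for a.e.\ $x$ we have $x-t\in D$ for $\sigma$-a.e.\ $t$. For these $x$, the measure $\nu_x$ is carried by the null set $\cE((x-S)\cap D)$. Hence $\mu_x$ is singular continuous for a.e.\ $x$, and Section \ref{dualsec} applies. \qed

\subsection{Proof of Corollary \ref{cor}}
We check, following \cite{ilr}, that $W$ has purely absolutely continuous spectrum. Write $c/|c|=e^{i\gamma}$ with $\gamma\in C^2(\R)$, and put $\gamma_n=\sum_{j=0}^{n-1}\gamma(\cdot+j\alpha)$. By unique ergodicity, $\gamma_n'/n\to2\pi w(c)\neq0$ uniformly, while $\gamma_n''=O(n)$. For large $n$, integration by parts gives
\[
|\langle e_m,W^ne_m\rangle|=\Big|\int_\T e^{i\gamma_n}\Big|\le\int_\T\frac{|\gamma_n''|}{|\gamma_n'|^2}=O(1/n).
\]
So the spectral measure of $W$ at each $e_m$ has a density in $L^2(\T)$, and Theorem \ref{general} applies. \qed

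\end{document}
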